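\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\dg}{\mathfrak{d}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Invariant central ideals]{Invariant central ideals for complex product structures on nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Andrada's theorem that the centre of a 6-dimensional nilpotent Lie algebra with a complex product structure contains an invariant plane with an invariant complement. The proof uses no structure constants, and Engel's theorem takes the place of the results on complete left-symmetric algebras quoted in the original one. It applies in any dimension when each eigenspace of the product structure is an abelian or a Heisenberg Lie algebra.
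\end{abstract}

\maketitle

\section{Introduction}

Complex product structures on Lie algebras go back to Andrada and Salamon \cite{AS}. Such a structure $\{J,E\}$ on $\g$ amounts to a splitting of $\g$ into two subalgebras $\g_+$ and $\g_-$, the eigenspaces of $E$, which are exchanged by a complex structure $J$. The nilpotent Lie algebras of dimension 6 that carry one were determined by Andrada in \cite{A}. His list is derived from the main theorem of that paper, \cite[Theorem 4.1]{A}, which provides a 2-dimensional central ideal and a complementary subspace, both preserved by $J$ and $E$.

The proof in \cite{A} treats three cases, according to whether none, one or both of $\g_\pm$ are Heisenberg algebras. A theorem of Kim \cite{K} shows that the left-symmetric structures induced on $\g_\pm$ are complete, and a theorem of Fried and Goldman \cite{FG} is then used to show that the centre of a Heisenberg summand is central in $\g$. The longest step comes when both summands are Heisenberg: a computation with the matrix of $J$ shows that $J$ exchanges their centres \cite[Lemma 4.5]{A}. We know of no other proof of the theorem.

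The purpose of this note is to give a simpler one. Among the nonzero central elements $z$ of $\g$ that lie in $\g_+$ or in $\g_-$, we choose one for which $Jz$ is as deep as possible in the lower central series. If $[\g_+,\g_+]$ and $[\g_-,\g_-]$ are central, this choice forces $Jz$ to be central too (Proposition \ref{descent}). The argument serves all three cases and removes the matrix computation. Its hypothesis is checked with Engel's theorem and one commutator identity (Lemma \ref{heis}), so that neither \cite{K} nor \cite{FG} is needed.

Several ingredients have appeared before. For the 3-dimensional Heisenberg algebra, the statement of Lemma \ref{heis} is \cite[Lemma 4.3]{A}, and we keep the two stages of its proof. The first stage reproves the fact quoted there from \cite{FG}, which was extended to higher dimensions in \cite{DDI}; the second is Andrada's argument written without a basis. The splitting of a central element when both $\g_\pm$ are abelian is taken from \cite[Lemma 4.2]{A}. It is also well known that $\ad Jz$ commutes with $J$ when $z$ is central. Rollenske \cite[\S 3]{R} and Latorre, Ugarte and Villacampa \cite[\S 3.1]{LUV} obtain $J$-invariant central subspaces by arguments of this kind. What we add is that, in the presence of $E$, this step can be iterated by passing back and forth between $\g_+$ and $\g_-$.

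After fixing notation in \S 2, we prove the two general results in \S 3. In \S 4 we deduce the theorem, together with the nilpotency of $J$ and the information on $[\g_\pm,\g_\pm]$ that enters the classification in \cite[\S 5]{A}. We do not repeat that classification.

Throughout, Lie algebras have finite dimension over $\RR$.

\section{Preliminaries}

A \emph{complex product structure} on a Lie algebra $\g$ consists of linear maps $J,E:\g\to\g$ with $J^2=-\Id$, $E^2=\Id$ and $JE=-EJ$, such that the $(\pm1)$-eigenspaces $\g_\pm$ of $E$ are subalgebras and
\begin{equation}\label{N}
J[x,y]=[Jx,y]+[x,Jy]+J[Jx,Jy],\qquad x,y\in\g.
\end{equation}
Thus $\g=\g_+\oplus\g_-$ as vector spaces and $J\g_\pm=\g_\mp$. Replacing $E$ by $-E$ exchanges $\g_+$ and $\g_-$, so the two subalgebras play symmetric roles.

We write $\g^0=\g$, $\g^{k+1}=[\g^k,\g]$ for the lower central series. We use Engel's theorem in the following form: if a Lie algebra acts on a nonzero finite-dimensional vector space by nilpotent operators, then it annihilates some nonzero vector.

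A Lie algebra $\h$ is a \emph{Heisenberg algebra} if its centre and its commutator ideal are one and the same line $\RR z$. In that case, for $v\in\h\setminus\RR z$, the solutions $x$ of $[v,x]=z$ form an affine hyperplane missing the origin, and therefore span $\h$. In particular, every nonzero ideal of $\h$ contains $z$. A nilpotent Lie algebra of dimension 3 is abelian or Heisenberg.

\section{Complex product structures on nilpotent Lie algebras}

In this section $\g$ is a nonzero nilpotent Lie algebra, of any dimension, with a complex product structure $\{J,E\}$.

\begin{prop}\label{descent}
If $[\g_+,\g_+]$ and $[\g_-,\g_-]$ are central in $\g$, then there is a nonzero $z\in\g_+\cup\g_-$ such that $z$ and $Jz$ are both central in $\g$.
\end{prop}

\begin{proof}
Let $S$ be the set of nonzero elements of $\g_+\cup\g_-$ that are central in $\g$. If $\g_+$ or $\g_-$ is not abelian, then $S\neq\emptyset$ by hypothesis. If both are abelian, take a nonzero central element $c=c_++c_-$, with $c_\pm\in\g_\pm$. Then $[c_\pm,\g_\pm]=0$ and $[c_\pm,\g_\mp]=[c,\g_\mp]=0$, so again $S\neq\emptyset$.

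As $\g$ is nilpotent, there is a largest $k$ such that $Jz\in\g^k$ for some $z\in S$. Fix such a $z$; by symmetry we may assume that $z\in\g_+$. Since $z$ is central, \eqref{N} reduces to
\begin{equation}\label{commute}
J[Jz,y]=[Jz,Jy],\qquad y\in\g.
\end{equation}
Let $y\in\g_-$ and put $z'=[Jz,y]$. Then $z'\in[\g_-,\g_-]$, so $z'$ lies in $\g_-$ and is central in $\g$. Moreover, $Jz'=[Jz,Jy]\in\g^{k+1}$. The maximality of $k$ forces $z'=0$. Thus $[Jz,\g_-]=0$, and \eqref{commute} gives $[Jz,\g_+]=0$ as well.
\end{proof}

The next lemma supplies the hypothesis of the proposition.

\begin{lem}\label{heis}
If $\h\in\{\g_+,\g_-\}$ is a Heisenberg algebra, then $[\h,\h]$ is central in $\g$.
\end{lem}

\begin{proof}
Write $[\h,\h]=\RR z$. As in \cite{AS}, define $L_x:\h\to\h$ for $x\in\h$ by
\[
[x,Jy]\equiv JL_xy \pmod{\h},\qquad y\in\h.
\]
This is the adjoint action of $\h$ on $\g/\h$, transported to $\h$ by the isomorphism $y\mapsto Jy+\h$. Hence $L$ is a representation by nilpotent operators. Since $J\h$ is a subalgebra, the last term of \eqref{N} lies in $\h$ when $x,y\in\h$, and reading \eqref{N} modulo $\h$ gives
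\begin{equation}\label{torsion}
[x,y]=L_xy-L_yx,\qquad x,y\in\h.
\end{equation}

We first show that $L_z=0$. By Engel's theorem, some nonzero $v\in\h$ is annihilated by every $L_x$, and then $L_vy=[v,y]$ for all $y\in\h$ by \eqref{torsion}. If $v\in\RR z$, this says that $L_z=0$. Otherwise, the elements $x\in\h$ with $[v,x]=z$ span $\h$, and for each of them
\[
L_xz=L_zx=L_vL_xx-L_xL_vx=[v,L_xx]-L_xz,
\]
where the first equality is \eqref{torsion}. So $2L_xz\in\RR z$, and $L_xz=0$ because $L_x$ is nilpotent. Thus $L_zx=0$ on a spanning set, and again $L_z=0$.

The equation $L_z=0$ means that $[z,\g]\subseteq\h$. This subspace is an ideal of $\h$, since $[x,[z,w]]=[z,[x,w]]$ for $x\in\h$ and $w\in\g$. It does not contain $z$, because $[z,w]=z$ would contradict the nilpotency of $\ad w$. Hence $[z,\g]=0$.
\end{proof}

\section{The 6-dimensional case}

\begin{thm}[Andrada]\label{main}
Let $\{J,E\}$ be a complex product structure on a nilpotent Lie algebra $\g$ of dimension 6. Then the centre of $\g$ contains a 2-dimensional ideal $\ug$ invariant under $J$ and $E$, and $\g=\dg\oplus\ug$ as vector spaces for some 4-dimensional subspace $\dg$ which is also invariant under $J$ and $E$.
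\end{thm}

\begin{proof}
Each of $\g_\pm$ is nilpotent of dimension 3, hence abelian or Heisenberg. By Lemma \ref{heis}, their commutator ideals are central in $\g$. Let $z$ be given by Proposition \ref{descent}. Replacing $z$ by $Jz$ if necessary, we have $z\in\g_+$. Choose a subspace $W$ with $\g_+=W\oplus\RR z$, and set
\[
\ug=\RR z\oplus\RR Jz,\qquad \dg=W\oplus JW.
\]
These subspaces are complementary and invariant under $J$ and $E$, and $\ug$ is central, hence an ideal.
\end{proof}

Following \cite{CFGU}, put $\ag_0(J)=0$, and let $\ag_t(J)$ consist of those $x\in\g$ for which $[x,\g]$ and $[Jx,\g]$ lie in $\ag_{t-1}(J)$. The complex structure $J$ is \emph{nilpotent} if this series reaches $\g$. We now recover the content of Lemma 4.5 and Corollary 4.7 of \cite{A}.

\begin{cor}\label{cor}
In the situation of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item[(i)] $[\g_\pm,\g_\pm]\subseteq\ug$. In particular, if $\g_+$ and $\g_-$ are both Heisenberg algebras, then $J$ exchanges their centres.
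\item[(ii)] $J$ is nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
The quotient $\g/\ug$ inherits a complex product structure whose eigenspaces are the images of $\g_\pm$. These images are nilpotent of dimension 2, hence abelian, so $[\g_\pm,\g_\pm]\subseteq\ug\cap\g_\pm$. The two lines $\ug\cap\g_\pm$ are exchanged by $J$, which proves (i).

Proposition \ref{descent}, applied to $\g/\ug$, gives a $J$-invariant central plane in $\g/\ug$. Its preimage $\ug'$ is a $J$-invariant ideal of $\g$, and $\g/\ug'$ is nilpotent of dimension 2, hence abelian. Therefore $\ug\subseteq\ag_1(J)$, $\ug'\subseteq\ag_2(J)$ and $\g=\ag_3(J)$.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{main}, the dimension served only to ensure that each of $\g_\pm$ is abelian or Heisenberg. Under that assumption, the same proof gives an invariant central plane with an invariant complement in every dimension. Some assumption is needed already in dimension 8: in \cite[Example 4.8]{A}, $\g_+$ is 3-step nilpotent, $\g_-$ is abelian, and the centre of $\g$ is a line.
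\end{rem}

\end{document}
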